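# Critical groups of generalized Paley graphs and of unions of cyclotomic classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chandler, Sin and Xiang determined the critical groups of Paley graphs. We treat Cayley graphs on $\mathbb F_{p^t}$ whose connection set is any union of cyclotomic classes of any order $m$. We give an exact formula for the $p$-elementary divisors of the Laplacian in terms of a single $m\times m$ circulant. We evaluate it for all generalized Paley graphs with $m\mid p-1$ and for all connected semiprimitive unions. For arbitrary fixed $m$ and $t$, we prove that the multiplicities are polynomials in $p$ on ray classes, outside a set of primes of density zero.

## 1. Introduction

Let $q=p^t$, let $m\ge2$ divide $q-1$, and put $k=(q-1)/m$. Let $\gamma$ generate $\mathbb F_q^\times$ and let $H$ be the subgroup of index $m$. For a nonempty proper subset $I\subset\mathbb Z/m$ of size $r$, put
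$$S=\bigcup_{c\in I}\gamma^cH,\qquad \Gamma=\mathrm{Cay}(\mathbb F_q,S).$$
We allow $\Gamma$ to be directed. The case $I=\{0\}$ is the *generalized Paley graph* $\mathrm{GP}(q,m)$.

The critical group is the torsion subgroup of the cokernel of the Laplacian $L$. For a prime $\ell\ne p$, the character table diagonalizes $L$ over $\mathbb Z_\ell[\zeta_p]$, so the $\ell$-part is read off from the eigenvalues [CSX, §2]. The problem is the $p$-part. Let $e_\lambda$ be the number of nonzero invariant factors of $L$ with $p$-adic valuation $\lambda$, and put
$$E(z)=\sum_\lambda e_\lambda z^\lambda .$$
Then $e_0$ is the $p$-rank of $L$, and the $p$-part of the critical group is $\bigoplus_{\lambda\ge1}(\mathbb Z/p^\lambda)^{e_\lambda}$.

### Previous results

The best results I know are these.

* Chandler, Sin and Xiang [CSX] found a closed formula for $e_\lambda$ for Paley graphs, where $m=2$.
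* Sin [S] treated the Peisert graphs, where $m=4$, $I=\{0,1\}$ and $p\equiv3\pmod 4$. He described the elementary divisors by carries, and noted that he could not obtain a neat generating function.
* Pantangi [P] treated $\mathrm{GP}(q,m)$ when $m$ is an odd prime and $p$ is a primitive root modulo $m$. He reduced the problem to counting carries. For $m=3$ he solved the counting problem, found the $p$-rank, and showed that the multiplicities are polynomials in $p$. He left these three questions open for $m>3$.

### What is new

* Theorem 1 extends the closed formula of [CSX] from $m=2$ to every $m\mid p-1$. These graphs are generally not strongly regular.
* Theorem 2 is an exact formula for all $p,t,m,I$.
* Theorem 3 proves polynomiality for all $m,t,I$ and almost all $p$. For prime $m$ it gives the polynomials by a finite rule involving no character sums.
* Theorem 4 treats all connected semiprimitive unions. It covers the graphs of [S] and [P], answers Pantangi's three questions, and gives a formula of the type in [CSX] for Peisert graphs.

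The decomposition under $H$, and the use of Stickelberger's theorem and transfer matrices, come from [CSX] and were developed in [S, P].

## 2. Results

Let $\langle a\rangle\in\{0,\dots,m-1\}$ be the residue of $a$ modulo $m$. Let $v$ be the valuation on $\overline{\mathbb Q}_p$ with $v(p)=1$. Let $T$ be the Teichmüller character of $\mathbb F_q$, and put $\psi(x)=\zeta_p^{\mathrm{Tr}\,x}$. Put $\zeta=e^{2\pi i/m}$ and embed $\overline{\mathbb Q}$ in $\overline{\mathbb Q}_p$ so that $\zeta=T(\gamma)^k$. For $j\in\mathbb Z/m$ define
$$c_j=\sum_{c\in I}\zeta^{cj},\qquad g_0=-q,\qquad g_j=\sum_{x\ne0}T(x)^{-jk}\psi(x)\quad(j\ne0).$$
For $\mathrm{GP}(q,m)$ every $c_j$ equals $1$. We also use the Dickson polynomial
$$D_t(X,Y)=\sum_{0\le i\le t/2}a_{t,i}(-Y)^iX^{t-2i},\qquad a_{t,i}=\frac t{t-i}\binom{t-i}i,$$
which satisfies $D_t(\alpha+\beta,\alpha\beta)=\alpha^t+\beta^t$.

**Theorem 1.** *Let $m\mid p-1$ and $d=(p-1)/m$. For $\mathrm{GP}(p^t,m)$,*
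$$E(z)=D_t\big(p-d+(d+1)z,\;pz\big)-2z^t .$$
*That is, $e_t=(d+1)^t-2$, and for $0\le\lambda<t$,*
$$e_\lambda=\sum_{i=0}^{\min(\lambda,t-\lambda)}a_{t,i}\binom{t-2i}{\lambda-i}(-p)^i(d+1)^{\lambda-i}(p-d)^{t-\lambda-i}.$$
*For general $I$, let $j\in\{1,\dots,m-1\}$ be least with $c_j\neq0$. If $v(c_j)=0$, the same formulas hold with $d=j(p-1)/m$. For fixed $m$ and $I$, this condition excludes only finitely many $p$.*

The case $m=2$ is the main theorem of [CSX].

### The general case

Let $C=(c_{b-a}g_{b-a})_{b,a\in\mathbb Z/m}$. For $A,B\subseteq\mathbb Z/m$ of equal size, let
$$w(B,A)=v(\det C[B,A])$$
be the valuation of the minor with rows $B$ and columns $A$. For $x,y\in\mathbb Q^{\mathbb Z/m}$, write $x(A)=\sum_{a\in A}x_a$. Put $\Delta_0=0$ and
$$\Delta_j=\min_{|A|=|B|=j}\big(w(B,A)+x(A)-y(B)\big),\qquad E_{x,y}=\sum_{j=1}^{\operatorname{rank}C}z^{\Delta_j-\Delta_{j-1}},\qquad E_x=E_{x,x}.$$
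For a word $u=(u_0,\dots,u_{t-1})\in(\mathbb Z/m)^t$, with $u_t=u_0$, put
$$x^u_a=\frac1m\sum_{l=0}^{t-1}\langle u_l+p^la\rangle,\qquad N(u)=\prod_{l=0}^{t-1}\left\lceil\frac{p-\langle u_{l+1}-pu_l\rangle}m\right\rceil .$$
Finally let $x^+_a=\frac1m\sum_{l=0}^{t-1}\langle p^la\rangle$. Let $x^-$ agree with $x^+$ except that $x^-_0=t$.

**Theorem 2.** *For all $p,t,m,I$,*
$$E(z)=\frac1m\sum_uN(u)E_{x^u}+E_{x^+,x^-}-E_{x^+}-E_{x^-}.\tag{1}$$

Fix $m$, $t$ and the class of $p$ modulo $m$. Then the vectors in (1) are fixed and each $N(u)$ is a polynomial in $p$. The remaining dependence on $p$ lies in the table $w$, which is sensitive to $p$-adic cancellation among products of Gauss sums. The next theorem controls this cancellation.

Let $K=\mathbb Q(\zeta)$, with Galois group $G=(\mathbb Z/m)^\times$. Let $U\le G$ be generated by $p$, and put $f=|U|$. Let $F=K^U$, of degree $\kappa=\varphi(m)/f$. Let $\mathfrak P$ and $\mathfrak p$ be the primes of $K$ and $F$ defined by $v$.

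**Theorem 3.** *Fix $m\ge3$, $t$, $I$, and a residue class of $p$ modulo $m$ with $p^t\equiv1$. The following hold for every choice of $\gamma$ and all primes $p$ in this class, apart from $O(X^{1-1/\kappa})$ primes up to $X$.*

*(a) The table $w$ depends only on the ray class of $\mathfrak p$ modulo $m^2$. On each ray class, every $e_\lambda$ is therefore a polynomial in $p$ of degree at most $t$.*

*(b) If $m$ is prime, the table is the same for all ray classes and is computed as follows. Replace $g_j$ in $C$ by a variable $X_j$ of degree $x^-_j$. For $j\neq0$ impose $X_{pj}=X_j$ and $X_jX_{-j}=-X_0$. If $f$ is even, also impose $X_j=X_1$ for $j\ne0$. Then $w(B,A)$ is the least degree of a nonzero homogeneous component of the minor, or $\infty$ if there is none.*

The exceptional set may depend on $t$, and I do not prove that it is finite. Theorem 2 still applies to its members.

### The semiprimitive case

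Suppose $m\mid p^\nu+1$ and $2\nu\mid t$. Put $n=t/2$, $Q=p^n$, $\varepsilon=(-1)^{t/2\nu}$, and
$$\Lambda'=rQ(Q-\varepsilon)/m,\qquad\Lambda''=\Lambda'+\varepsilon Q.$$
These are the nontrivial eigenvalues of $L$. Assume that $\Gamma$ is connected, so that both are nonzero, and put $\delta=v(\Lambda'\Lambda'')-t$.

Let $P=(c_{b-a})_{b,a}$ and $\rho=\min(r,m-r)$. Define $h_1(x),\dots,h_\rho(x)$ by
$$h_1(x)+\dots+h_j(x)=\max_{|A|=|B|=j}\big(x(B)-x(A)-v(\det P[B,A])\big).\tag{2}$$
No Gauss sums occur in (2). For $\mathrm{GP}(q,m)$ it says simply $h_1(x)=\max x-\min x$. Put
$$b_h=\frac1m\sum_uN(u)\,\#\{j:h_j(x^u)=h\}.$$

**Theorem 4.** *(a) With $\Omega=(m-r)z^{v(\Lambda')}+rz^{v(\Lambda'')}$ and $\Psi_h=z^{n-h}+z^{n+\delta+h}-z^n-z^{n+\delta}$,*
$$E(z)=k\,\Omega+\sum_{h=1}^nb_h\Psi_h+2z^{n+\delta}-2z^{t+\delta}.$$

*(b) Suppose $m\mid p+1$, and put $\theta=(p+1)/m$. Then for $1\le h\le n$,*
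$$b_h=\frac1m\sum_{i=0}^{n-h}a_{t,i}(-p)^i\theta^{t-2i}\,W(n-i,h).$$
*Here $W(s,h)$ is the sum of $\#\{j:h_j(x)=h\}$ over all pairs of words $a,a'\in(\mathbb Z/m)^s$, where $x$ is defined up to a constant by*
$$x_{c+1}-x_c=\#\{i:a_i=c\}-\#\{i:a'_i=c\}.$$

*(c) For disjoint nonempty $A,B\subset\mathbb Z/m$, let*
$$J_l(A,B)=\{u\in\mathbb Z/m:\langle u+p^la\rangle<\langle u+p^lb\rangle\text{ for all }a\in A,\ b\in B\},$$
$$\beta(A,B)=\sum_{A'\subseteq A,\;B'\subseteq B}(-1)^{|A\setminus A'|+|B\setminus B'|}\operatorname{rank}\big(P[B',A']\bmod\mathfrak P\big).$$
*The $p$-rank of $L$ is*
$$e_0=\frac1m\sum_{A,B}\beta(A,B)\prod_{l=0}^{t-1}\left\lceil\frac{p\,|J_l(A,B)|}m\right\rceil .$$
*For $\mathrm{GP}(q,m)$ we have $\beta(A,B)=(-1)^{|A|+|B|}$. If in addition $m\mid p+1$, then*
$$e_0=\theta^t(Z_m-2Z_{m-1}+Z_{m-2}),\qquad Z_M=\sum_{0<g<M}\big(g(M-g)\big)^{t/2}.$$

For $\mathrm{GP}(q,m)$, each $b_h$ is a polynomial in $p$ on each semiprimitive residue class, with no exceptional primes. Moreover $\delta=0$ unless $p\mid m-1$.

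If $(\mathbb Z/m)^\times$ is a cyclic $2$-group, every nontrivial subgroup contains $-1$. Theorems 1 and 4 then cover every connected $\mathrm{GP}(q,m)$. In particular they settle the cubic, quartic, quintic and sextic residue graphs over all finite fields.

## 3. Proof of Theorem 2

Work over the discrete valuation ring $\mathcal O=\mathbb Z_p[\zeta_{q-1},\zeta_p]$. Call the valuations of the nonzero Smith invariants of a matrix its *exponents*. They are unchanged by extending scalars from $\mathbb Z_p$ to $\mathcal O$. The sum of the $j$ smallest exponents is the least valuation of a $j\times j$ minor. We use the same terminology for matrices over the fraction field.

### The blocks

The group ring $\mathcal R=\mathcal O[\mathbb F_q]$ has basis $[x]$, $x\in\mathbb F_q$. On it, $L$ is multiplication by $\mathcal L=|S|[0]-\sum_{x\in S}[x]$. Let $\mathbf 1=\sum_x[x]$, and let $\mathcal R_0$ be the augmentation ideal. Both $\mathcal O\mathbf 1$ and $\mathcal R_0$ are direct summands of $\mathcal R$ as $\mathcal O$-modules. Hence $L$ has the same exponents as the induced map $\mathcal R/\mathcal O\mathbf 1\to\mathcal R_0$.

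Put
$$\xi_0=[0],\qquad \xi_i=\sum_{x\ne0}T(x)^{-i}[x]\quad(0<i<q-1),\qquad\xi_{q-1}=q[0]-\mathbf 1 .$$
Since $q-1$ is a unit, $\xi_0,\dots,\xi_{q-2}$ is a basis of $\mathcal R/\mathcal O\mathbf 1$, and $\xi_1,\dots,\xi_{q-1}$ is a basis of $\mathcal R_0$.

The Fourier transform sends $[x]$ to the function $y\mapsto\psi(xy)$ on $\mathbb F_q^\times$. It is a ring homomorphism and is injective on $\mathcal R_0$. It sends $\xi_i$ to $\mathcal G(i)T^i$, where $\mathcal G(0)=1$, $\mathcal G(q-1)=q$, and otherwise $\mathcal G(i)=\sum_{x\neq0}T(x)^{-i}\psi(x)$. Stickelberger's theorem [BEW, Ch. 11] gives
$$v(\mathcal G(i))=\frac{s_p(i)}{p-1}\qquad(0\le i\le q-1),\tag{3}$$
where $s_p$ is the sum of the base-$p$ digits. For $i<q-1$ this equals the sum of fractional parts $\sum_{l<t}\{p^li/(q-1)\}$. In particular $v(g_j)=x^-_j$.

The indicator function of $S$ on $\mathbb F_q^\times$ is $\frac1m\sum_jc_jT^{-jk}$. Thus the transform $\Lambda$ of $\mathcal L$ satisfies
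$$-m\Lambda=\sum_{j\in\mathbb Z/m}c_jg_jT^{jk}.\tag{4}$$
So $-mL$ splits into $k$ blocks of size $m$, indexed by $i$ modulo $k$. For $k\nmid i$, the block has $(b,a)$ entry
$$C_{ba}\,\mathcal G(i+ak)/\mathcal G(i+bk),$$
with arguments read modulo $q-1$. By the description through minors, its exponents are enumerated by $E_{x(i)}$, where $x(i)_a=v(\mathcal G(i+ak))$.

The block for $k\mid i$ has the same form, except that column $0$ uses $\mathcal G(0)$ and row $0$ uses $\mathcal G(q-1)$. It contributes $E_{x^+,x^-}$. Therefore
$$E(z)=E_{x^+,x^-}+\frac1m\sum_{0<i<q-1,\ k\nmid i}E_{x(i)}.\tag{5}$$

### The count

The polynomial $E_x$ is unchanged by adding a constant to $x$. Since $C$ is circulant, it is also unchanged by cyclically shifting $x$.

The number $N(u)$ counts the strings $(d_0,\dots,d_{t-1})\in\{0,\dots,p-1\}^t$ with $u_{l+1}\equiv pu_l+d_l\pmod m$ for all $l$. Given $u_0$, a string yields $u_t=u_0$ exactly when $m$ divides $\sum_ld_lp^{t-1-l}$. Write this integer as $mi_0$. Words counted with multiplicity $N(u)$ then correspond to pairs $(u_0,i_0)$ with $0\le u_0<m$ and $0\le i_0\le k$. In particular,
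$$\sum_uN(u)=m(k+1).\tag{6}$$

Suppose $0<i_0<k$, and put $i=u_0k+i_0$. The base-$p$ expansion of $i_0/k$ repeats $d_0\cdots d_{t-1}$, so $u_l\equiv\lfloor p^li/k\rfloor\pmod m$. By (3),
$$x(i)_a=\frac1m\sum_l\big(\langle u_l+p^la\rangle+\{p^li/k\}\big)=x^u_a+\text{constant}.$$
These pairs give exactly the sum in (5).

If $i_0=0$, then $u_l=p^lu_0$, and $x^u$ is a shift of $x^+$. If $i_0=k$, then $u_l=p^l(u_0+1)-1$, and $x^u+t/m$ is a shift of $x^-$. Each case occurs $m$ times. Subtracting their contributions gives (1). ∎

## 4. Proof of Theorem 1

Since $p\equiv1\pmod m$, we have $v(g_i)=it/m$ for $1\le i\le m$, where $g_m=g_0$. Thus every $g_i/g_1^i$ is a unit. Comparing Fourier transforms in (4) gives
$$-m\mathcal L=\sum_{i=1}^m c_i\,\frac{g_i}{g_1^i}\,\xi_k^{\,i}.$$
The ring $\mathcal R$ is local, because $(\mathbb F_q,+)$ is a $p$-group, and $\xi_k$ lies in its maximal ideal. By hypothesis the first nonzero coefficient is a unit and occurs at $i=j$. Hence $\mathcal L$ is a unit of $\mathcal R$ times $\xi_k^{\,j}$, and so a unit times $\xi_{jk}$.

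We may therefore replace $L$ by multiplication by $\xi_{jk}$, which is monomial in the bases of §3. For $0\le i\le q-2$, it sends $\xi_i$ to a multiple of $\xi_{i'}$, where $1\le i'\le q-1$ and $i'\equiv i+jk\pmod{q-1}$. All $t$ digits of $jk$ equal $d$. By (3) the coefficient has valuation
$$\frac{s_p(i)+td-s_p(i')}{p-1}.\tag{7}$$

Enlarge the ranges to $0\le i,i'\le q-1$. This adds the two pairs $(q-1,jk)$ and $(q-1-jk,0)$, and for both of them (7) equals $t$.

The congruence now says that $i+jk+\epsilon=i'+q\epsilon$ for a unique $\epsilon\in\{0,1\}$. So the pairs correspond to base-$p$ additions of $jk$ in which the initial carry equals the final carry. Summing the digit equations shows that (7) is the number of carries.

With incoming carry $0$, exactly $d$ digits produce a carry. With incoming carry $1$, exactly $d+1$ do. Hence
$$E(z)+2z^t=\operatorname{tr}\begin{pmatrix}p-d&dz\\p-d-1&(d+1)z\end{pmatrix}^{t}.$$
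The matrix has trace $p-d+(d+1)z$ and determinant $pz$, so the trace of its $t$-th power is the stated Dickson polynomial. ∎

## 5. Proof of Theorem 3

In this section, constants and "fixed" objects depend only on $m,t,I$ and the class of $p$ modulo $m$.

There are finitely many minors, so it suffices to treat one. Write
$$\det C[B,A]=\Phi(g_0,\dots,g_{m-1}),$$
where $\Phi\in\mathbb Z[\zeta][X_0,\dots,X_{m-1}]$ is fixed and homogeneous. Every monomial $\prod X_j^{n_j}$ of $\Phi$ satisfies
$$\sum_jjn_j\equiv\sum_{b\in B}b-\sum_{a\in A}a\pmod m.\tag{8}$$
Give this monomial the *multidegree*
$$\sigma:G/U\to\tfrac1m\mathbb Z_{\ge0},\qquad\sigma(c)=\sum_jn_jx^-_{cj}.$$
Write $\Phi=\sum_\sigma\Phi_\sigma$ accordingly. By (8), the difference of two multidegrees occurring in $\Phi$ is integer-valued.

Let $M=\prod g_j^{n_j}$ be the value of a monomial of multidegree $\sigma$. Let $\tau_c$ send $\zeta$ to $\zeta^c$ and fix $\zeta_p$. We use four standard facts.

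* Since $\tau_cg_j=g_{cj}$, we have $v(\tau_cM)=\sigma(c)$.
* Since $g_jg_{-j}=\pm q$ for $j\ne0$, the number $M$ is a unit away from $p$.
* Every complex conjugate of $M$ has absolute value $p^{\bar\sigma}$, where $\bar\sigma$ is the mean of $\sigma$. Indeed, for $j\ne0$ we have $|g_j|=p^{t/2}$ and $x^-_j+x^-_{-j}=t$.
* The automorphism over $K$ with $\zeta_p\mapsto\zeta_p^a$ multiplies $g_j$ by $T(a)^{jk}$. So $M^m\in K$, and (8) gives $M/M'\in K$ for any two monomials of $\Phi$.

**Lemma 5.** *Apart from $O(X^{1-1/\kappa})$ primes $p\le X$,*
$$v(\Phi(g))=\min\{\sigma(1):\Phi_\sigma(g)\ne0\}.\tag{9}$$

*Proof.* The prime $p$ splits completely in $F$. By Minkowski's theorem there is a nonzero $\alpha\in\mathfrak p$ all of whose complex conjugates are $O(p^{1/\kappa})$. Its norm is $p$ times a bounded nonzero integer. For large $p$, therefore, $v(\alpha)=1$ and the other $\kappa-1$ conjugates $\alpha_2,\dots,\alpha_\kappa$ have valuation $0$.

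For $\eta:G/U\to\mathbb Z$, put $\alpha^\eta=\prod_{c\in G/U}(\tau_c^{-1}\alpha)^{\eta(c)}$. Then $v(\tau_c\alpha^\eta)=\eta(c)$.

*Step 1: replace Gauss sums by monomials in conjugates of $\alpha$.* The element $\alpha^{m\sigma}/M^m\in K^\times$ is a unit at every prime over $p$ and is integral at every other prime. Its complex conjugates are bounded. Hence it lies in a fixed finite set. Taking quotients and $m$-th roots shows that
$$\frac{M}{M'\,\alpha^{\sigma-\sigma'}}\ \text{ lies in a fixed finite subset of }K^\times\tag{10}$$
for any two monomials of $\Phi$, of multidegrees $\sigma$ and $\sigma'$.

*Step 2: failure of (9) gives a congruence.* If all $\Phi_\sigma(g)$ vanish, both sides of (9) are infinite. Otherwise let $\sigma_0$ attain the minimum, and let $M_0$ be the value of a monomial of $\Phi_{\sigma_0}$. By (10),
$$\sum_{\sigma(1)=\sigma_0(1)}\Phi_\sigma(g)=M_0\sum_{\sigma(1)=\sigma_0(1)}y_\sigma\,\alpha^{\sigma-\sigma_0},$$
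where the $y_\sigma$ lie in a fixed finite subset of $K$ and $y_{\sigma_0}\ne0$. All other nonzero $\Phi_\sigma(g)$ have valuation greater than $\sigma_0(1)=v(M_0)$. The left side has valuation at least $v(M_0)$. So (9) can fail only if the sum on the right has positive valuation.

That sum is a Laurent polynomial in $\alpha_2,\dots,\alpha_\kappa$ alone, because $\sigma(1)-\sigma_0(1)=0$. Distinct $\sigma$ give distinct monomials, so the Laurent polynomial is nonzero. Clear its denominators and use $\alpha\in\mathfrak P$. Failure of (9) then implies
$$\Xi(\alpha_2-\alpha,\dots,\alpha_\kappa-\alpha)\equiv0\pmod{\mathfrak P}\tag{11}$$
for some $\Xi$ in a fixed finite set of nonzero polynomials over $\mathbb Z[\zeta]$.

*Step 3: count the primes.* This step is in the manner of Ekedahl's sieve [E]. Choose an integral basis $1,\omega_2,\dots,\omega_\kappa$ of $F$, and write $\alpha=a_1+\sum_{i\ge2}a_i\omega_i$. The integers $a_i$ are $O(p^{1/\kappa})$.

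The differences $\alpha_j-\alpha$ are linear forms in $a=(a_2,\dots,a_\kappa)$, and do not involve $a_1$. They are independent because the discriminant of the basis is nonzero. Taking the norm of (11) gives $p\mid\Xi^*(a)$, where $\Xi^*$ belongs to a fixed finite set of nonzero integer polynomials in $\kappa-1$ variables.

If $\kappa=1$, this leaves finitely many primes. Let $\kappa\ge2$ and consider $X/2<p\le X$.

* There are $O(X^{1-1/\kappa})$ possible $a$. If $\Xi^*(a)\ne0$, this integer has size $X^{O(1)}$, so it has $O(1)$ prime factors above $X/2$.
* A nonzero polynomial has $O(X^{(\kappa-2)/\kappa})$ integer zeros in the box of possible $a$. Allowing for $a_1$, these give $O(X^{1-1/\kappa})$ possible $\alpha$. Each accounts for $O(1)$ primes, since $p$ divides its norm, which is nonzero and $O(X)$.

Summing over dyadic intervals proves the lemma, simultaneously for all $\gamma$. ∎

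It remains to decide which $\Phi_\sigma(g)$ vanish. This depends only on the ratios $M/M'$ of monomials of equal multidegree.

### Part (a)

For a prime $\mathfrak Q\nmid m$ of $K$, let $g_j(\mathfrak Q)$ be the Gauss sum over its residue field of the $(-j)$-th power of the $m$-th power residue character. We use the following theorem of Weil [W].

> Let $j_1,\dots,j_s$ be nonzero modulo $m$, with sum zero. Extend $\mathcal J(\mathfrak Q)=\prod_i(-g_{j_i}(\mathfrak Q))$ multiplicatively to fractional ideals prime to $m$. There is $\Theta\in\mathbb Z[G]$ such that $\mathcal J(\mathfrak a)$ generates $\mathfrak a^\Theta$, and $\mathcal J((\alpha))=\alpha^\Theta$ whenever $\alpha\equiv1\pmod{m^2}$.

The ideal norm has the same two properties, and so do products and quotients of such maps.

The Hasse–Davenport theorem [BEW, Ch. 11] gives $-g_j=(-g_j(\mathfrak P))^{t/f}$ for $j\ne0$. Also $-g_0=(\mathrm N\mathfrak P)^{t/f}$. Write $M/M'=MM'^{m-1}/M'^m$. By (8), the indices in the numerator and in the denominator each sum to zero. Hence
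$$M/M'=\mathcal J(\mathfrak P)^{t/f}$$
for a fixed map $\mathcal J$ with the two properties above.

Suppose $M$ and $M'$ have equal multidegree. Then $M/M'$ is a unit, so $\mathfrak P^\Theta=(1)$. The stabilizer of $\mathfrak P$ is $U$, so the coefficients of $\Theta$ sum to zero on every coset of $U$. Thus $\alpha^\Theta=1$ for all $\alpha\in F^\times$.

Since $\mathfrak P=\mathfrak p\,\mathbb Z[\zeta]$, it follows that $\mathcal J(\mathfrak P)$ depends only on the ray class of $\mathfrak p$ modulo $m^2$. So does the right side of (9). Lemma 5 and Theorem 2 now give (a).

### Part (b)

Now $m$ is an odd prime, so $g_{pj}=g_j$ and $g_jg_{-j}=q$ for $j\neq0$. If $f$ is even, all these $g_j$ equal $(-1)^{t/f-1}\sqrt q$ [BEW, §11.6]. Thus the stated relations hold for the Gauss sums. They also preserve multidegree.

We claim that monomials of equal multidegree agree up to sign modulo the relations. If $f$ is even, every monomial reduces to $\pm$ a power of $X_1$, and the claim is clear.

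If $f$ is odd, every monomial reduces to
$$\pm X_0^{n_0}\prod_{j\in G/U}X_j^{n_j},\qquad n_jn_{-j}=0\ \text{ for }j\in G/U.$$
For this monomial,
$$\sigma(c)-\sigma(-c)=\sum_{j\in G/U}(n_j-n_{-j})\,x^-_{cj}.$$
For every odd character $\chi$ of $G/U$,
$$\sum_{c\in G}\chi(c)x^-_c=\frac tm\sum_{c=1}^{m-1}c\,\chi(c)\ne0,$$
by the nonvanishing of $B_{1,\chi}$ for odd primitive characters [Wa, Ch. 4]. Fourier inversion shows that $\sigma$ determines the odd function $n_j-n_{-j}$. It therefore determines all $n_j$ with $j\in G/U$, and then $n_0$. This proves the claim.

Each $\Phi_\sigma$ thus reduces to a fixed scalar times a single monomial, and $\Phi_\sigma(g)=0$ exactly when that scalar is zero. Lemma 5 gives (b). ∎

## 6. Proof of Theorem 4

Uniform cyclotomy [BMW] says that, for some $c_*\in\mathbb Z/m$,
$$\sum_{x\in\gamma^cH}\psi(x)=\frac{\varepsilon Q-1}m-\varepsilon Q\cdot 1_{c=c_*}.$$
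So the value $\Lambda_c$ of $\Lambda$ on $\gamma^cH$ is $\Lambda''$ for $c\in c_*-I$, and $\Lambda'$ otherwise. Both numbers are divisible by $Q$ and they differ by $\pm Q$. Their valuations are therefore $n$ and $n+\delta$, in some order.

Let $V$ be the lattice of $\mathcal O$-valued functions on $\mathbb F_q^\times/H$, with basis $T^{ak}$, $a\in\mathbb Z/m$. By (4), $-C/m$ is multiplication by $\Lambda$ on $V$. Thus
$$-C/m=\Lambda'\,\mathrm{Id}+\varepsilon Q\,\Pi,$$
where $\Pi$ is multiplication by the indicator of $c_*-I$. This is an idempotent of rank $r$, with entries $c_{b-a}\zeta^{-(b-a)c_*}/m$. Its minors have the same valuations as those of $P$.

Since $p^\nu\equiv-1\pmod m$,
$$\sum_{l<t}\langle p^lj\rangle=mn\qquad(j\ne0).\tag{12}$$
Hence $x^+=(0,n,\dots,n)$ and $x^-=(2n,n,\dots,n)$. Moreover, for $a\ne b$,
$$x^u_b-x^u_a=n-\#\{l:\langle u_l+p^lb\rangle<\langle u_l+p^la\rangle\}.\tag{13}$$
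For all these vectors, the coordinate differences are integers in $[-n,n]$.

### Part (a)

Let $x$ be one of these vectors, and put $\Pi^x=(p^{x_a-x_b}\Pi_{ba})$. The intersection of the image of $\Pi^x$ over the fraction field with $\mathcal O^m$ is a direct summand. In an adapted basis of $\mathcal O^m$,
$$\Pi^x=\begin{pmatrix}\mathrm{Id}_r&Y\\0&0\end{pmatrix}.$$
Changing bases in the two summands makes the $r\times(m-r)$ matrix $Y$ diagonal, with nondecreasing valuations. The $\rho$ smallest exponents of $\Pi^x$ are then $\min(0,v(Y_{jj}))$. By (2) these equal $-h_j(x)$. In particular $0\le h_j(x)\le n$.

The matrix $\Lambda'\mathrm{Id}+\varepsilon Q\Pi^x$ now splits into scalar blocks and $\rho$ blocks
$$\begin{pmatrix}\Lambda''&\varepsilon QY_{jj}\\0&\Lambda'\end{pmatrix}.$$
The least valuation of an entry is $n-h_j$, and the determinant has valuation $2n+\delta$. So the exponents are $n-h_j$ and $n+\delta+h_j$, and
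$$E_x=\Omega+\sum_j\Psi_{h_j(x)},\qquad\Psi_0=0.\tag{14}$$

Some $c_j$ with $j\neq0$ is a unit, since otherwise the indicator of $I$ would be constant modulo $\mathfrak P$. Also $x^\pm(B)-x^\pm(A)\le n$ whenever $|A|=|B|$. Hence $h(x^\pm)=(n,0,\dots,0)$ and
$$E_{x^\pm}=\Omega+\Psi_n.\tag{15}$$

It remains to find $E_{x^+,x^-}$. The cokernel of that block is
$$\mathrm{diag}(q,Q,\dots,Q)V\,\big/\,\Lambda\cdot\mathrm{diag}(1,Q,\dots,Q)V.$$
Divide both lattices by $Q$ and describe functions by their values. The cokernel becomes
$$\ker\Big(\bigoplus_c\mathcal O/\Lambda_c\xrightarrow{\ \text{sum}\ }\mathcal O/Q\Big)\Big/\mathcal O\eta,\qquad\eta=(\Lambda_c/Q)_c .$$
Some $\Lambda_c/Q$ is a unit. Since $\sum_c\Lambda_c/Q=rQ$, at least two are, say at $c'$ and $c''$.

Dropping coordinate $c'$ identifies the kernel with $\bigoplus_{c\ne c'}\mathcal O/\Lambda_c$. The element $\eta$ is killed by $Q$, and its $c''$ coordinate generates $\mathcal O/Q$. So the quotient is $\bigoplus_{c\ne c',c''}\mathcal O/\Lambda_c$, and
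$$E_{x^+,x^-}=\Omega+2-2z^n.\tag{16}$$
Substituting (6) and (14)–(16) into (1) proves (a).

### Part (b)

Put $u'_l=-1-u_l$ for even $l$, and $u'_l=u_l$ for odd $l$. Since $p\equiv-1\pmod m$, the definitions give
$$N(u)=\prod_l\big(\theta-1_{u'_l=u'_{l+1}}\big),$$
$$x^u_{c+1}-x^u_c=\#\{l\text{ odd}:u'_l=c\}-\#\{l\text{ even}:u'_l=c\}.$$
Let $Y=\mathrm{diag}(y_c)$ have indeterminate entries. Let $M$ be $\theta$ times the all-ones matrix, minus the identity. Then
$$\sum_uN(u)\prod_cy_c^{\,x^u_{c+1}-x^u_c}=\operatorname{tr}\,(Y^{-1}MYM)^n .$$

Put $R=(\sum y_c)(\sum y_c^{-1})$. The matrix $Y^{-1}MYM$ differs from the identity by a matrix of rank at most $2$. It has determinant $p^2$ and trace $\theta^2R-2\theta m+m$. So $m-2$ of its eigenvalues are $1$, and the other two have product $p^2$ and sum $\theta^2R-2p$.

Write these two as $\alpha^2,\beta^2$, with $\alpha\beta=p$ and $\alpha+\beta=\theta\sqrt R$. The trace of the $n$-th power is then
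$$m-2+D_t(\theta\sqrt R,p)=m-2+\sum_ia_{t,i}(-p)^i\theta^{t-2i}R^{n-i}.$$
The monomials of $R^s$ enumerate the pairs of words defining $W(s,h)$. The term $m-2$ corresponds to constant $x$ and contributes nothing for $h\ge1$. Finally $W(s,h)=0$ for $s<h$, because $h_j(x)\le\max x-\min x\le s$. This proves (b).

### Part (c)

By (a), $e_0=b_n$. The number of $j$ with $h_j(x)=n$ is the rank of $Q\Pi^x$ over the residue field. It is zero unless $\max x-\min x=n$. In that case it is the rank of $P[B^*,A^*]$ modulo $\mathfrak P$, where $A^*$ and $B^*$ are the sets on which $x$ is least and greatest.

By Möbius inversion, in either case it is the sum of $\beta(A,B)$ over the nonempty $A,B$ with $x_b-x_a=n$ for all $a\in A$, $b\in B$. By (13), for $x=x^u$ this condition says that $u_l\in J_l:=J_l(A,B)$ for all $l$. So we must prove
$$\sum_{u:\ u_l\in J_l\ \forall l}N(u)=\prod_l\lceil p|J_l|/m\rceil.\tag{17}$$
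We may assume that every $J_l$ is nonempty.

For a single pair $a\neq b$, the set $J_l(a,b)$ is the proper arc
$$\{u:\langle u+p^la\rangle<\langle p^l(a-b)\rangle\}=\{-p^la,\dots,-p^lb-1\}.$$
Choose $u\in J_l$. Let $a_l\in A$ minimize $\langle u+p^la\rangle$, and let $b_l\in B$ maximize $\langle u+p^lb\rangle$. As $u$ moves along $J_l(a_l,b_l)$, none of the residues belonging to $A\cup B$ wraps around. Hence $J_l=J_l(a_l,b_l)$.

For a function $\phi$ on $\mathbb Z/m$, define
$$(\mathcal N\phi)(u)=\sum_{c=0}^{p-1}\phi\big(p^{-1}(u-c)\big).$$
Let $\mathcal N_l$ take a function supported on $J_l$, apply $\mathcal N$, and restrict the result to $J_{l+1}$. The left side of (17) is the trace of $\mathcal N_{t-1}\cdots\mathcal N_0$. It is computed by the following two observations.

*Constants map to constants.* The value $(\mathcal N1_{J_l})(u)$ counts the integers in $[0,p|J_l|)$ congruent to $u+p^{l+1}a_l$ modulo $m$. For $u\in J_{l+1}\subseteq J_{l+1}(a_l,b_l)$,
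$$\langle u+p^{l+1}a_l\rangle<\langle p^{l+1}(a_l-b_l)\rangle=\langle p|J_l|\rangle .$$
So the count is $\lceil p|J_l|/m\rceil$.

*The composite maps every function to a constant.* Put $\nabla\phi(u)=\phi(u)-\phi(u-1)$. Telescoping gives $\nabla(\mathcal N\phi)(pu)=\nabla\phi(u)$. Call $u$ *interior* to an arc if both $u$ and $u-1$ lie in it.

If $\phi$ is supported on $J_l$, then $\nabla\phi$ is supported on the interior of $J_l$ and the two points $-p^la_l$ and $-p^lb_l$. Multiplication by $p$ sends neither of these two points to an interior point of $J_{l+1}(a_l,b_l)$.

It follows that a nonconstant image under the composite requires some $j$ with $p^lj$ interior to $J_l$ for every $l$. For any fixed $a\in A$ and $b\in B$, this would give
$$0<\langle p^l(j+a)\rangle<\langle p^l(a-b)\rangle\quad\text{for all }l.$$
Summing over $l$ contradicts (12).

The trace therefore equals the eigenvalue on constants, which proves (17).

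For $\mathrm{GP}(q,m)$, every nonempty submatrix of $P$ has rank $1$, so $\beta(A,B)=(-1)^{|A|+|B|}$.

Suppose also that $m\mid p+1$. The sets $J_l$ are nonempty exactly when $A$ and $B$ lie in disjoint arcs of $\mathbb Z/m$. Their sizes then alternate between the two gaps $g,g'$ separating the smallest such arcs. Since $\lceil pg/m\rceil=\theta g$ for $0<g<m$, the product in (17) is $\theta^t(gg')^n$.

The sum of $(-1)^{|A|}$ over the subsets of an arc containing its endpoints is $-1$ for a one-point arc, $1$ for a two-point arc, and $0$ otherwise. The surviving configurations have $g+g'=m$, or $m-1$ in two ways, or $m-2$. Their signs are $+,-,+$ respectively, and each has $m$ translates. This gives the last formula of (c). ∎

## 7. Examples

**Cubic residues.** For $\mathrm{GP}(49,3)$, Theorem 1 gives $E(z)=25+16z+7z^2$. The $7$-part of the critical group is $(\mathbb Z/7)^{16}\oplus(\mathbb Z/49)^7$.

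For $\mathrm{GP}(256,3)$, Theorem 4 gives $(b_1,\dots,b_4)=(16,8,32,30)$ and $\delta=1$. Hence
$$(e_1,\dots,e_9)=(32,8,16,84,1,16,8,32,28),$$
in agreement with [P].

**Quintic residues.** Let $p\equiv\pm2\pmod5$ and $t=4s$, the first case left open in [P]. With $y_g=\lceil pg/5\rceil^s$, Theorem 4(c) gives
$$e_0=4y_1y_2y_3y_4-4y_1^2y_2^2-8y_1^2y_2y_3+8y_1^3y_2 .$$

**Peisert graphs.** Here $P=(1+\zeta^{b-a})$ with $\zeta^2=-1$, and all its $2\times2$ minors are units. So $h_1(x)=\max_a|x_{a+1}-x_a|$, and $h_1(x)+h_2(x)$ is the sum of the two largest coordinates minus the sum of the two smallest. In particular $W$ is independent of $p$.

One finds $W(1,1)=16$, $W(2,1)=272$ and $W(2,2)=64$. For $q=81$, Theorem 4 gives $(e_1,\dots,e_4)=(20,10,20,14)$, in agreement with [S].

## References

[BEW] B. C. Berndt, R. J. Evans and K. S. Williams, *Gauss and Jacobi Sums*, Wiley, 1998.

[BMW] L. D. Baumert, W. H. Mills and R. L. Ward, Uniform cyclotomy, *J. Number Theory* 14 (1982), 67–82.

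[CSX] D. B. Chandler, P. Sin and Q. Xiang, The Smith and critical groups of Paley graphs, *J. Algebraic Combin.* 41 (2015); arXiv:1401.8260.

[E] T. Ekedahl, An infinite version of the Chinese remainder theorem, *Comment. Math. Univ. St. Paul.* 40 (1991), 53–59.

[P] V. R. T. Pantangi, Critical groups of van Lint–Schrijver cyclotomic strongly regular graphs, *Finite Fields Appl.* 59 (2019); arXiv:1810.01003.

[S] P. Sin, The critical groups of the Peisert graphs $P^*(q)$, *J. Algebraic Combin.* 48 (2018); arXiv:1606.00870.

[Wa] L. C. Washington, *Introduction to Cyclotomic Fields*, 2nd ed., Springer, 1997.

[W] A. Weil, Jacobi sums as "Grössencharaktere", *Trans. Amer. Math. Soc.* 73 (1952), 487–495.
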